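\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\e}{\mathrm{e}}

\title{Euclidean bounds for the complexity of ancient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an ancient mean curvature flow with entropy $\lambda$ has at most $20\,\lambda$ times as many caloric functions of a given polynomial growth as Euclidean space. This holds in every dimension, codimension and degree. When the degree is small compared with the dimension $n$, the factor $20$ improves to $1+o(1)$. In particular, the flow lies in an affine subspace of dimension at most $(n+O(\log n))\,\lambda$. This determines the constant in the codimension bound of Colding and Minicozzi to leading order.

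For the generating function of the degrees, we prove the comparison with factor exactly one. For the dimensions themselves, factor one is false: it fails on a shrinking M\"obius strip in $\RR^4$.
\end{abstract}

\maketitle

\section{Introduction}

Colding and Minicozzi, \cite{CM1}, discovered that entropy controls the codimension of an ancient mean curvature flow (MCF). Their estimate comes from counting solutions of the heat equation, and it involves an unspecified constant that depends on the dimension. We find the size of this count in all of its parameters at once.

Throughout, a MCF $M_t^n\subset\RR^N$ is a smooth family of immersions $x$ of an $n$-manifold without boundary, proper on compact time intervals, with $\partial_t x=\Delta x=-\bH$. The manifold need not be compact, connected or orientable. Functions and integrals are taken on the domain of the immersion. The flow is ancient if it is defined for all $t<0$. The Gaussian area and the entropy, \cite{CM2}, are
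\begin{equation}
F(\Sigma)=(4\pi)^{-\frac n2}\int_\Sigma \e^{-\frac{|x|^2}{4}}\,,\qquad \lambda(\Sigma)=\sup_{c>0,\,x_0}F(c\,\Sigma+x_0)\,.
\end{equation}

\subsection{Counting caloric functions}
Suppose that $M_t$ is ancient and $\lambda(M_t)\le\lambda_0$ for all $t$. For $d\geq0$, write $\cP_d$ for the space of solutions of $\partial_tu=\Delta_{M_t}u$ with $|u|\le C_u\,(1+|x|^d+|t|^{d/2})$. The main theorem of \cite{CM1} is that $\dim\cP_d\le C_n\,\lambda_0\,d^n$ for $d\ge1$.

For real $d$, set $\binom{n+d}{n}=\prod_{i=1}^n(1+d/i)$. When $d$ is an integer, this is $\dim\cP_d(\RR^n)$. Our main result is:

\begin{Thm}\label{t:main}
There is a universal constant $C$ with the following property. If $M_t^n\subset\RR^N$ is an ancient MCF with $\lambda(M_t)\le\lambda_0$ and $d\ge1$, then
\[
\dim\cP_d\le\kappa(n,d)\,\lambda_0\binom{n+d}{n}\,,\quad\text{where}\quad
\kappa(n,d)=\min\left\{20,\ 1+C\,\frac dn\,\log\left(2+\frac nd\right)\right\}.
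\]
\end{Thm}

A disjoint union of $k$ planes has $\lambda_0=k$ and $\dim\cP_d=k\binom{n+d}{n}$ for integer $d$. The dependence on $n$, $d$ and $\lambda_0$ is therefore optimal up to a factor of $20$. The constant is asymptotically optimal whenever $d/n\to0$.

From now on, $C$ denotes a universal constant that may change from line to line. Since the coordinate functions lie in $\cP_1$, we get:

\begin{Cor}\label{c:codim}
An ancient MCF $M_t^n\subset\RR^N$ with $\lambda(M_t)\le\lambda_0$ lies in an affine subspace of dimension at most $(n+C\log 2n)\,\lambda_0$.
\end{Cor}

Let $C_n$ now be the best constant in a bound of the form $C_n\,\lambda_0$ for this dimension. It was conjectured in \cite{CM1} that $C_n\,\lambda(\bS^1)<n+2$, where $\lambda(\bS^1)\approx1.52$. The plane forces $C_n\ge n$, which already rules this out for $n\ge4$. Corollary \ref{c:codim} shows that in fact $C_n=n+O(\log n)$.

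\subsection{The exact comparison}
It is natural to ask whether $\kappa$ can be replaced by one. For generating functions it can:

\begin{Thm}\label{t:series}
If $M_t^n\subset\RR^N$ is an ancient MCF with $\lambda(M_t)\le\lambda_0$, and $u_j\in\cP_{d_j}$ are linearly independent, then
\[
\sum_j q^{d_j}\le\frac{\lambda_0}{(1-q)^n}\quad\text{for all }0<q<1\,.
\]
\end{Thm}

Equality holds for a basis of homogeneous caloric polynomials on $\RR^n$. Using the constant function, the coordinates and $q=\frac1{n+1}$, we get a fully explicit companion to Corollary \ref{c:codim}. The affine span of the flow has dimension at most
\begin{equation}\label{e:explicit}
(n+1)\left[\left(1+\tfrac1n\right)^n\lambda_0-1\right].
\end{equation}

For the individual dimensions, the exact comparison fails. The example is a shrinker, that is, a solution of $\bH=\frac{x^\perp}{2}$, found by Lee and Wang, \cite{LW}.

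\begin{Thm}\label{t:mobius}
There is an ancient MCF of connected embedded surfaces in $\RR^4$ with $\dim\cP_1>\binom{2+1}{2}\,\sup_t\lambda(M_t)$.
\end{Thm}

\subsection{Eigenvalues}
Theorems \ref{t:main} and \ref{t:series} come from an estimate that involves no equation at all. Let $\Sigma^n\subset\RR^N$ be any immersed submanifold, possibly incomplete. Set $f=\frac{|x|^2}{4}$, $\phi=\bH-\frac{x^\perp}{2}$ and
\begin{equation}
Q(u)=\int_\Sigma\left(2\,|\nabla u|^2+\tfrac12\,|\phi|^2\,u^2\right)\e^{-f}\,.
\end{equation}
Let $\alpha_1\le\alpha_2\le\cdots$ be the min-max values of $Q(u)/\int u^2\,\e^{-f}$ on $C_c^\infty(\Sigma)$.

\begin{Thm}\label{t:static}
Suppose that $F(c\,\Sigma)\le\Lambda$ for all $c>0$.
\begin{enumerate}
\item For $0<q<1$, we have $\sum_jq^{\alpha_j}\le\Lambda\,(1-q)^{-n}$.
\item If $d\ge1$ and $\alpha_1+\dots+\alpha_\ell\le\ell\,d$, then $\ell\le\kappa(n,d)\,\Lambda\binom{n+d}{n}$.
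\end{enumerate}
\end{Thm}

On a shrinker, $\phi=0$ and $Q$ is twice the energy of the drift Laplacian $\cL=\Delta-\frac12\nabla_{x^T}$. Let $\cN(\mu)$ count the $L^2$ eigenvalues of $-\cL$ that are at most $\mu$.

\begin{Cor}\label{c:shrinker}
A properly immersed shrinker $\Sigma^n\subset\RR^N$ with finite entropy has $\cN(\mu)\le\kappa(n,2\mu)\,\lambda(\Sigma)\binom{n+2\mu}{n}$ for $\mu\ge\frac12$.
\end{Cor}

Applying Theorem \ref{t:static} to a cone gives:

\begin{Cor}\label{c:sphere}
If $\Gamma^k\subset\bS^{N-1}$ is a closed minimal submanifold that spans $\RR^N$, then $N\le(k+C\log2k)\,\Vol(\Gamma)/\Vol(\bS^k)$.
\end{Cor}

\subsection{Earlier work}
Cheng, Li and Yau, \cite{CLY}, bounded the codimension of a minimal submanifold of a sphere by comparing heat traces. In the setting of Corollary \ref{c:sphere}, Ge and Li, \cite{GL}, obtained a coefficient of order $k^2$. P.~Wang and Xie, \cite{WX}, obtained one asymptotic to $\e\,k$, and they sharpened the heat trace method by combining it with Riesz means.

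The closest result for shrinkers is due to S.~Wang, \cite{W}. For closed embedded shrinking surfaces, he proved part (1) of Theorem \ref{t:static} and deduced the bound $\frac{27}{4}\lambda-3$, which is \eqref{e:explicit} with $n=2$. His proof uses a supersolution and is different from the one below. Stryker and Sun, \cite{SS}, bounded the codimension of ancient flows that converge rapidly to a compact shrinker.

A heat trace bound alone loses a factor of about $\sqrt{2\pi nd/(n+d)}$ in Theorem \ref{t:main}, and a factor tending to $\e$ in Corollary \ref{c:codim}. To avoid these losses, we follow the spectrum while $\Sigma$ is dilated. We use the sum rules of Harrell and Stubbe, \cite{HS}, which were extended to submanifolds by El Soufi, Harrell and Ilias, \cite{EHI}. The idea of turning sum rules into monotonicity in a semiclassical parameter is due to Stubbe, \cite{St}. The new ingredient is a difference inequality, Proposition \ref{p:key}, that is an equality on $\RR^n$ at every scale. It gives a monotonicity formula for truncated heat traces with a positive source term. The passage from growth to eigenvalues adapts the Gram--Schmidt argument of \cite{CM1}.

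\subsection{Questions}
The constant $20$ is not optimal, and we do not determine the best constant for any particular $(n,d)$. We do not know whether the logarithm in Corollary \ref{c:codim} is needed, or whether the exact comparison holds once $n$ is large compared with $d$.

\section{Sum rules under dilation}

In this section and the next, $\Omega^n\subset\RR^N$ is a compact immersed submanifold with smooth, possibly empty, boundary. All eigenvalues are Dirichlet eigenvalues.

\subsection{A Schr\"odinger operator}
The first lemma explains the coefficient of $|\phi|^2$ in $Q$.

\begin{Lem}\label{l:conj}
If $u$ vanishes on $\partial\Omega$ and $w=u\,\e^{-f/2}$, then $Q(u)=\int w\,Sw$, where
\[
S=-2\,\Delta+\tfrac12\,|\bH|^2+\tfrac18\,|x|^2-\tfrac n2\,.
\]
\end{Lem}

\begin{proof}
Integration by parts gives
\[
\int|\nabla u|^2\,\e^{-f}=\int|\nabla w|^2+\left(\tfrac14|\nabla f|^2-\tfrac12\Delta f\right)w^2\,.
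\]
Here $\nabla f=\frac12x^T$ and $\Delta f=\frac12(n-\langle x,\bH\rangle)$. Adding $\frac14|\phi|^2=\frac14|\bH|^2-\frac14\langle x,\bH\rangle+\frac1{16}|x^\perp|^2$ to the potential cancels the cross term.
\end{proof}

The corresponding operator on the dilate $\e^{\tau/2}\,\Omega$, written on $\Omega$, is
\begin{equation}
S_\tau=\e^{-\tau}\left(-2\,\Delta+\tfrac12|\bH|^2\right)+\tfrac18\,\e^{\tau}\,|x|^2-\tfrac n2\,.
\end{equation}
By Rellich's theorem, \cite[Chapter VII]{K}, its eigenvalues $\alpha_j$ and an orthonormal basis of eigenfunctions $w_j$ can be labeled to depend analytically on $\tau$. Let $E_j$ and $V_j$ be the expectations in $w_j$ of the first and second terms of $S_\tau$. Writing a dot for $\frac{d}{d\tau}$, we have
\begin{equation}\label{e:EV}
E_j+V_j=\alpha_j+\tfrac n2\,,\qquad\dot\alpha_j=V_j-E_j\,.
\end{equation}
We use $\Tr$ for the sum of an expression over the spectrum. For instance, $\Tr\,[h'\,\dot\alpha]=\sum_jh'(\alpha_j)\,\dot\alpha_j$. Since $|\dot\alpha_j|\le\alpha_j+\frac n2$, Weyl's law justifies termwise differentiation of the exponentially decaying sums below.

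On $\e^{\tau/2}\,\Omega$, define
\[
p_{jk}=p_{kj}=\tfrac12\left|\int x\,w_j\,w_k\right|^2,\qquad r_{jk}=\alpha_k-\alpha_j\,.
\]
We will use the sum rules of \cite{HS}, \cite{EHI} in the following form:

\begin{Lem}\label{l:sum}
For each $j$,
\begin{gather*}
\sum_kp_{jk}\,(r_{jk}-1)^2=4\,\alpha_j\,,\qquad\sum_kp_{jk}\,(r_{jk}+1)^2=4\,(n+\alpha_j)\,,\\
\sum_kp_{jk}\,(r_{jk}^2-1)=-4\,\dot\alpha_j\,.
\end{gather*}
In particular, $\alpha_j\ge0$. Moreover, $E_j$ and $V_j$ are positive.
\end{Lem}

\begin{proof}
We may take $\tau=0$. The components of $x\,w_j$ are smooth and vanish on $\partial\Omega$, and
\[
(S-\alpha_j)(x\,w_j)=-4\,\nabla w_j+2\,w_j\,\bH\,.
\]
The two terms on the right are orthogonal, and $\operatorname{div}x^T=n-\langle x,\bH\rangle$. Parseval's identity now gives
\begin{align*}
\sum_kp_{jk}&=\tfrac12\int|x|^2\,w_j^2=4\,V_j\,,\\
\sum_kp_{jk}\,r_{jk}&=\int\left(-\langle x^T,\nabla w_j^2\rangle+\langle x,\bH\rangle\,w_j^2\right)=n\,,\\
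\sum_kp_{jk}\,r_{jk}^2&=\int\left(8\,|\nabla w_j|^2+2\,|\bH|^2\,w_j^2\right)=4\,E_j\,.
\end{align*}
Combine these with \eqref{e:EV}. The Cauchy--Schwarz inequality gives $16\,E_j\,V_j\ge n^2$.
\end{proof}

\subsection{Two difference inequalities}
The next proposition is the main tool of the paper.

\begin{Pro}\label{p:key}
If $z\in\RR$ and $h(\alpha)=(z-\alpha)_+^2$, then
\begin{equation}\label{e:key}
2\,\Tr\,[h'\,\dot\alpha]\ge\Tr\left[(n+\alpha)\,h(\alpha+1)+n\,h(\alpha)-\alpha\,h(\alpha-1)\right].
\end{equation}
\end{Pro}

\begin{proof}
Set $U(\alpha)=h(\alpha)+h(\alpha+1)$. With $r=\beta-\alpha$, define
\[
W(\alpha,\beta)=(r-1)^2\,U(\alpha-1)-(r+1)^2\,U(\alpha)-2\,(r^2-1)\,h'(\alpha)\,.
\]
By Lemma \ref{l:sum}, the sum $\sum_{j,k}p_{jk}\,W(\alpha_j,\alpha_k)$ converges absolutely. It equals four times the left side of \eqref{e:key} minus four times the right side. Since $p_{jk}$ is symmetric, it suffices to show that $\Psi=W(\alpha,\beta)+W(\beta,\alpha)$ is nonnegative when $r\ge0$.

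Set $c=\frac{\alpha+\beta}2$ and $\psi(v)=h(c-v)-h(c+v)$. Then
\[
\Psi=(r-1)^2\,\psi\left(\tfrac r2+1\right)-(r+1)^2\,\psi\left(\tfrac r2-1\right)-4r\,\psi\left(\tfrac r2\right)+2\,(r^2-1)\,\psi'\left(\tfrac r2\right).
\]
The right side vanishes for the function $\psi(v)=v$. Up to adding a multiple of $v$, our $\psi$ is $(v-b)_+^2-(-v-b)_+^2$ with $b=|z-c|$. Thus, with $s=\frac r2-b\le\frac r2$,
\[
\Psi=(r-1)^2\,(s+1)_+^2+(r+1)^2\left[(1+s-r)_+^2-(s-1)_+^2\right]-4r\,s_+^2+4\,(r^2-1)\,s_+\,.
\]
There are four cases.
\begin{itemize}
\item If $s\le0$, then every term is nonnegative.
\item If $s\ge1$, then $r-s\ge s\geq 1$ and $\Psi=4r\,[2s\,(r-s)-1]>0$.
\item If $0<s<1$ and $r\ge1+s$, then $\Psi\ge4s\,[(r-1)(r+1)-r\,s]\ge0$.
\item If $0<s<1$ and $r<1+s$, then expanding gives
\[
\Psi=(r-1)^2\left[1+(r+1)^2-2\,r\,s+2\,s^2\right]\ge0\,.\qedhere
\]
\end{itemize}
\end{proof}

Functions that are only convex satisfy a weaker inequality:

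\begin{Lem}\label{l:convex}
If $B$ is convex, $C^1$, and zero for large $\alpha$, then
\[
2\,\Tr\,[B'\,\dot\alpha]\ge\Tr\left[n\,B(\alpha)-\alpha\,B(\alpha-1)-\alpha\,\big(3\,|B'(\alpha)|+8\,B(\alpha)\big)\right].
\]
\end{Lem}

\begin{proof}
Note that $B\ge0$ and $B'\le0$. We claim that for all $\alpha$ and $r$,
\[
(r+1)^2\,[B(\alpha+r-1)-B(\alpha)]-2\,(r^2-1)\,B'(\alpha)\ge-(r-1)^2\,\big(3\,|B'(\alpha)|+9\,B(\alpha)\big)\,.
\]
If $r\le2$, then by convexity the left side is at least $(r-1)^2\,(r+1)\,B'(\alpha)$. If $r\ge2$, then it is at least $-(r+1)^2\,B(\alpha)$, and $r+1\le3\,(r-1)$. This proves the claim.

Now take $\alpha=\alpha_j$ and $r=r_{jk}$, multiply by $p_{jk}$ and sum. For the first term, sum over $j$ first to get
\[
\sum_{j,k}p_{jk}\,(r_{kj}-1)^2\,B(\alpha_k-1)=4\,\Tr\,[\alpha\,B(\alpha-1)]\,.
\]
For the other terms, sum over $k$ first and use Lemma \ref{l:sum}.
\end{proof}

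\section{A monotonicity formula for the spectrum}

We now tie the dilation to a parameter $q\in(0,1)$ by setting
\begin{equation}\label{e:q}
\e^\tau=\frac{1+q}{1-q}\,,\qquad L=-\log q\,.
\end{equation}
Traces are always taken at this $\tau$. Since $2\,\dot q=1-q^2$, a $C^1$ function $G(q,\alpha)$ with exponential decay in $\alpha$ satisfies
\begin{equation}\label{e:chain}
\frac{d}{dq}\Big[(1-q)^n\,\Tr G\Big]=\frac{(1-q)^n}{1-q^2}\,\Tr\left[(1-q^2)\,\partial_qG-n\,(1+q)\,G+2\,G'\,\dot\alpha\right].
\end{equation}
Here a prime denotes $\partial_\alpha$.

Let $g(v)=\e^v$ for $v\le0$ and $g(v)=1+v+\frac{v^2}2$ for $v\ge0$. Given $y\ge0$, define the truncated exponential
\begin{equation}\label{e:G}
G(\alpha)=\frac{L^3}{2}\int_y^\infty q^z\,(z-\alpha)_+^2\,dz=q^y\,g\big(L\,(y-\alpha)\big)\,.
\end{equation}
It satisfies $0\le G\le q^\alpha$, with $G=q^\alpha$ for $\alpha\ge y$. Integrating in $z$ shows that \eqref{e:key} holds with $h=G$.

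\begin{Pro}\label{p:mono}
We have
\[
\frac d{dq}\Big[(1-q)^n\,\Tr G\Big]\ge\frac y2\,(1-q)^n\,q^{y-1}\,L^2\,\Tr\,(y-\alpha)_+^2\,.
\]
\end{Pro}

\begin{proof}
By \eqref{e:key} and \eqref{e:chain}, the left side is at least $\frac{(1-q)^n}{1-q^2}\,\Tr\sigma$, where
\[
\sigma=(1-q^2)\,\partial_qG-n\,q\,G+(n+\alpha)\,G(\alpha+1)-\alpha\,G(\alpha-1)\,.
\]
Set $v=L\,(y-\alpha)$, and write $g'$ for $dg/dv$. Since $g-g'=\frac12v_+^2$, we have $q\,\partial_qG=q^y\,[\alpha\,g'(v)+\frac y2v_+^2]$. Therefore
\begin{align*}
q^{-y}\,\sigma={}&y\,v_+^2\sinh L+n\left[g(v-L)-\e^{-L}\,g(v)\right]\\
&+\alpha\left[2\,g'(v)\sinh L-g(v+L)+g(v-L)\right].
\end{align*}
The first bracket is nonnegative because $\e^{-v}g(v)$ is nonincreasing.

For the second bracket, set $m(t)=g'(v+t)+g'(v-t)$. This function is $C^{1,1}$, with $m'(0)=0$ and $m''\le m$. Hence $m(t)\le m(0)\cosh t$ for $t\ge0$. Integrating over $[0,L]$ shows that the second bracket is nonnegative as well.

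Since the eigenvalues are nonnegative and $\frac{\sinh L}{1-q^2}=\frac1{2q}$, the proposition follows.
\end{proof}

Letting $q\to1$ brings in the Gaussian area:

\begin{Cor}\label{c:mono}
For $0<q<1$ and $y>0$,
\begin{gather}
(1-q)^n\,\Tr q^\alpha\le F(\Omega)\,,\label{e:trace}\\
\frac y2\int_0^1(1-q)^n\,q^{y-1}\,L^2\,\Tr\,(y-\alpha)_+^2\,dq\le F(\Omega)\,.\label{e:riesz}
\end{gather}
\end{Cor}

\begin{proof}
Set $\epsilon=2L\,\e^{-\tau}$, so that $L\,S_\tau\ge-\epsilon\,\Delta+\frac18L\,\e^\tau|x|^2-\frac n2L$. Let $H_\epsilon$ be the Dirichlet heat kernel of $\Delta$ on $\Omega$. The min-max principle and the Golden--Thompson inequality $\Tr\e^{-X-Y}\le\Tr(\e^{-X}\e^{-Y})$, \cite[Chapter 8]{Si}, give
\[
\Tr q^\alpha\le\e^{\frac n2L}\int_\Omega H_\epsilon(x,x)\,\e^{-\frac18L\,\e^\tau|x|^2}\,.
\]
Comparing with a closed manifold that contains $\Omega$ isometrically, we have $H_\epsilon(x,x)\le(1+o(1))\,(4\pi\epsilon)^{-n/2}$ uniformly as $\epsilon\to0$. As $q\to1$, we have $L\,\e^\tau\to2$ and $(1-q)^2/\epsilon\to1$. Thus
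\[
\limsup_{q\to1}\,(1-q)^n\,\Tr q^\alpha\le F(\Omega)\,.
\]
Proposition \ref{p:mono} with $y=0$ now gives \eqref{e:trace}. Integrating the proposition and using $0\le G\le q^\alpha$ gives \eqref{e:riesz}.
\end{proof}

\section{Sharp bounds for the counting function}

We prove Theorem \ref{t:static} in this section. Any finite number of the $\alpha_j(\Sigma)$ can be approximated by the eigenvalues of a compact domain $\Omega\subset\Sigma$, and the bounds are continuous in $d$. So it suffices to treat a compact $\Omega$ with $F(c\,\Omega)\le\Lambda$ for all $c$. By Lemma \ref{l:conj}, the $\alpha_j(\Omega)$ are the eigenvalues of $S$.

Part (1) is \eqref{e:trace} applied to $\e^{-\tau/2}\,\Omega$. For the rest of the section, suppose that the lowest $\ell$ eigenvalues of $S$ have mean at most $d$, where $d\ge1$.

\subsection{Persistence of low eigenvalues}
Set $\xi=\frac q{1-q}$, so that $\e^\tau=1+2\,\xi$. For $a>0$, let $\bE_a$ denote expectation with respect to the beta distribution
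\[
a\binom{n+a}{n}\,q^{a-1}\,(1-q)^n\,dq\quad\text{on }(0,1)\,.
\]
It has $\bE_a\,\xi=\frac an$ and $\bE_a(1-q)=\frac{n+1}{n+a+1}$.

The next lemma shows that the low eigenvalues stay low where this distribution is concentrated.

\begin{Lem}\label{l:persist}
Let $a\ge d$. After $\Omega$ is replaced by a dilate, the mean of the lowest $\ell$ eigenvalues of $S_\tau$ is at most $d+\eta$ for every $q$, where
\[
\eta=\frac{n\,(\xi-a/n)^2}{1+\xi}\qquad\text{and}\qquad\bE_a\,\eta\le\frac an\,.
\]
\end{Lem}

\begin{proof}
Let $E$ and $V$ be the means of $E_j$ and $V_j$ over the lowest $\ell$ eigenfunctions at $\tau=0$. Use these eigenfunctions as test functions for $S_\tau$. The mean in question, plus $\frac n2$, is then at most
\[
\e^{-\tau}E+\e^\tau V=2\sqrt{EV}\cosh(\tau-\tau_*)\le\left(d+\tfrac n2\right)\cosh(\tau-\tau_*)\,,
\]
where $\e^{2\tau_*}=E/V$. Dilating $\Omega$ translates $\tau$, so we can arrange that $\e^{\tau_*}=1+\frac{2a}n$. Then
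\[
\left(d+\tfrac n2\right)\big(\cosh(\tau-\tau_*)-1\big)=\frac{n+2d}{n+2a}\cdot\frac{n\,(\xi-a/n)^2}{1+2\,\xi}\le\eta\,.
\]
Finally, write $\xi-\frac an=(1+\xi)-(1+\frac an)$ and use $\frac1{1+\xi}=1-q$. This gives $\bE_a\,\eta=\frac{a\,(n+a)}{n\,(n+a+1)}$.
\end{proof}

\subsection{The uniform bound}

\begin{Pro}\label{p:20}
We have $\ell\le20\,\Lambda\binom{n+d}n$.
\end{Pro}

\begin{proof}
Suppose first that $k=\min\{n,d\}\le60$. Part (1) and Jensen's inequality give $\ell\,q^d\le\Lambda\,(1-q)^{-n}$. Take $q=\frac d{n+d}$. Stirling's formula says that $\log\Gamma(s+1)-\log\big(\sqrt{2\pi s}\,(s/\e)^s\big)$ lies in $(0,\frac1{12s})$. Hence
\[
\frac\ell\Lambda\le\frac{(n+d)^{n+d}}{n^n\,d^d}\le\sqrt{2\pi k}\;\e^{\frac1{6k}}\binom{n+d}n\le20\binom{n+d}n\,.
\]

Suppose now that $n,d\ge60$. We have
\[
\frac1L=m(\xi)\,,\quad\text{where}\quad m(\xi)=\frac1{\log(1+1/\xi)}=\int_0^1\xi^s\,(1+\xi)^{1-s}\,ds\,.
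\]
The function $m$ is concave, with $m(0)=0$ and $\xi\le m(\xi)\le\xi+\frac12$. Set $m_0=m(d/n)$, $b=3.5\,m_0$ and $y=d+b$. Apply Lemma \ref{l:persist} with $a=y$ and put $X=(b-\eta)_+$. By convexity, $\Tr\,(y-\alpha)_+^2\ge\ell\,X^2$, so \eqref{e:riesz} gives
\begin{equation}\label{e:LX}
\ell\;\bE_y[L^2X^2]\le2\,\Lambda\binom{n+y}n\,.
\end{equation}
Since $0\le X\le b$, H\"older's inequality gives
\[
(\bE_yX)^3\le\bE_y[L^2X^3]\,\big(\bE_y[1/L]\big)^2\le b\;\bE_y[L^2X^2]\,\big(\bE_y[1/L]\big)^2\,.
\]
We estimate the remaining terms as follows:
\begin{align*}
\bE_yX&\ge b-\tfrac yn\ge\left(2.5-\tfrac{3.5}{60}\right)m_0\ge2.44\,m_0\,,\\
\bE_y[1/L]&\le m\left(\tfrac yn\right)\le\tfrac yd\,m_0\le\left(1+3.5\left(\tfrac1n+\tfrac1{2d}\right)\right)m_0\le1.09\,m_0\,,\\
\binom{n+y}n\Big/\binom{n+d}n&=\prod_{i=1}^n\left(1+\frac b{d+i}\right)\le\e^{\,b\log(1+n/d)}=\e^{3.5}\,.
\end{align*}
Insert these in \eqref{e:LX}. The result follows since $2\,\e^{3.5}\cdot3.5\cdot1.09^2/2.44^3<19$.
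\end{proof}

\subsection{The asymptotically sharp bound}
When $d/n$ is small, $q$ is typically small and the quadratic part of $G$ is wasteful. We will remove most of it and use Lemma \ref{l:convex} to control the error.

\begin{Pro}\label{p:asymp}
If $\rho=d/n$ is less than a small universal constant, then
\[
\ell\,\big(1-C\,\rho\log(1/\rho)\big)\le\Lambda\binom{n+d}n\,.
\]
\end{Pro}

\begin{proof}
Dilate $\Omega$ as in Lemma \ref{l:persist} with $a=d$. We only consider $q\le c\,\sqrt\rho$, where $c$ is a small universal constant. In particular, we can assume that $L\ge4$.

\smallskip\noindent{\bf The test function.}
Let $G$ be given by \eqref{e:G} with $y=d+\frac12$. Set $s=d-\alpha$ and $\epsilon=\frac12\sqrt q\,L^2$, so that $\epsilon<\frac32$. Define
\[
P(\alpha)=q^\alpha\ \text{ for }\alpha\ge d\,,\qquad P(\alpha)=q^d\,(1+L\,s+\epsilon\,s^2)\ \text{ for }\alpha\le d\,.
\]
Then $P$ is $C^1$, decreasing in $\alpha$, and $0\le P\le q^\alpha$. The difference $B=P-G$ vanishes for $\alpha\ge y$. Its second derivative is $L^2\,(q^\alpha-q^y)$ on $(d,y)$ and zero elsewhere, so $B$ is convex.

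Apply \eqref{e:chain} to $P$, \eqref{e:key} to $G$ and Lemma \ref{l:convex} to $B$. This gives
\begin{equation}\label{e:Pmono}
\frac d{dq}\Big[(1-q)^n\,\Tr P\Big]\ge\frac{(1-q)^n}{1-q^2}\,\Tr\tilde\sigma\,,
\end{equation}
where
\[
\tilde\sigma=(1-q^2)\,\partial_qP-n\,q\,P+(n+\alpha)\,G(\alpha+1)-\alpha\,P(\alpha-1)-\alpha\,\big(3\,|B'|+8\,B\big)\,.
\]

\smallskip\noindent{\bf The source.}
For $\alpha\ge y$, we have $\tilde\sigma=\alpha\,\big(q^{\alpha-1}-P(\alpha-1)\big)\ge0$.

For $0\le\alpha\le y$, we use three estimates. First, $B\le P$ and $|B'|\le|P'|\le L\,P$. Second,
\[
P(\alpha-1)\le2\,L\,q^{-(\alpha-d)_+}\,P(\alpha)\,.
\]
For $\alpha\le d$, this follows from $(s+1)^2\le2+2s^2$ and $1+2\epsilon\le L$. For $\alpha\ge d$, it follows from $P(\alpha-1)\le P(d-1)$. Third, $q\,\partial_qP=\alpha\,P$ for $\alpha\ge d$, while
\begin{equation}\label{e:dP}
q\,\partial_qP=q^d\left[d+(dL-1)\,s+\left(y-\tfrac2L\right)\epsilon\,s^2\right]\quad\text{for }\alpha\le d\,.
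\end{equation}
In both cases $q\,\partial_qP\ge\frac34\max\{\alpha,d\}\,P$.

Dropping the term with $G$ and using these estimates, we get
\[
\tilde\sigma\ge\left[1-\frac{2\,q^2}\rho-20\,q\,L\,q^{-(\alpha-d)_+}\right]\partial_qP\quad\text{for }0\le\alpha\le y\,.
\]
The bracket is at least $1-2c^2-20\sqrt q\,L$, which is positive for $c$ small. Thus $\tilde\sigma\ge0$ for all $\alpha\ge0$. Moreover, if $\alpha\le d+\frac2L$, then
\[
\tilde\sigma\ge(1-\theta)\,\partial_qP\,,\qquad\text{where }\theta=\frac{2\,q^2}\rho+150\,q\,L\,.
\]
We take $c$ small enough that $\theta\le1$.

Define the decreasing affine function
\[
A(\alpha)=q^{d-1}\,[\,d-(dL-1)\,(\alpha-d)\,]\,.
\]
Then $\partial_qP\ge A$. For $\alpha\le d$, this follows from \eqref{e:dP}. For $\alpha\ge d$, it holds because $\alpha\,q^{\alpha-1}$ is convex there and $A$ is its tangent line at $d$. Since $A<0$ for $\alpha\ge d+\frac2L$, we conclude that $\tilde\sigma\ge\max\{0,(1-\theta)\,A\}$ for all $\alpha\ge0$. Summing over the lowest $\ell$ eigenvalues gives
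\begin{equation}\label{e:source}
\frac{\Tr\tilde\sigma}{1-q^2}\ge\Tr\tilde\sigma\ge\ell\,(1-\theta)\,A(d+\eta)\ge\ell\,d\,q^{d-1}\,(1-\theta-L\,\eta)\,.
\end{equation}

\smallskip\noindent{\bf Integration.}
Let $I=[\rho^3,c\sqrt\rho\,]$. By \eqref{e:trace}, the quantity $(1-q)^n\,\Tr P$ lies between $0$ and $\Lambda$. Integrating \eqref{e:Pmono} over $I$ and using \eqref{e:source} gives
\begin{equation}\label{e:final}
\Lambda\binom{n+d}n\ge\ell\;\bE_d\left[\mathbf 1_I\,(1-\theta-L\,\eta)\right].
\end{equation}
We have $\bE_d\,q\le\rho$, $\bE_d\,q^2\le2\rho^2$ and $\bE_d\,\eta\le\rho$. On $I$, we have $L\le3\log(1/\rho)$. Hence
\[
\bE_d\left[\mathbf 1_I\,(\theta+L\,\eta)\right]\le C\,\rho\log(1/\rho)\,.
\]
It remains to bound the probability of the complement of $I$. By Markov's inequality, $q>c\sqrt\rho$ has probability at most $2\rho/c^2$. The probability of $q<\rho^3$ is at most
\[
\frac{\int_0^{\rho^3}q^{d-1}\,dq}{\int_0^\rho q^{d-1}\,(1-q)^n\,dq}\le\rho^{2d}\,(1-\rho)^{-n}\le(\e^2\rho^2)^d\le\rho\,.
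\]
Using these bounds in \eqref{e:final} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:static}]
Only part (2) remains. Proposition \ref{p:20} gives the factor $20$. Proposition \ref{p:asymp} gives the other factor in $\kappa$ when $d/n$ is below a universal constant. For all other values of $d/n$, that factor exceeds $20$ once $C$ is large.
\end{proof}

We will also use the following consequence of cutting off. If $\Sigma$ is properly immersed and $u$ has $Q(u)+\int u^2\,\e^{-f}<\infty$, then $u$ is a limit in this norm of compactly supported functions. Such functions can therefore be used as test functions for the $\alpha_j$.

\begin{proof}[Proof of Corollary \ref{c:shrinker}]
By \cite{CM1}, an $L^2$ eigenfunction with $\cL u=-\nu\,u$ has $\int|\nabla u|^2\,\e^{-f}=\nu\int u^2\,\e^{-f}$. Eigenfunctions with distinct eigenvalues are orthogonal both in $L^2$ and for the energy. So $\alpha_\ell\le2\mu$ whenever $\ell\le\cN(\mu)$, and Theorem \ref{t:static} applies.
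\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sphere}]
Let $\Sigma$ be the cone over $\Gamma$ with its vertex removed, so $n=k+1$. It has $\phi=0$ and $F(c\,\Sigma)=\Vol(\Gamma)/\Vol(\bS^k)$ for every $c$. Linear functions satisfy $\cL u=-\frac12u$. They vanish at the vertex, so they can be cut off there as well as at infinity. Thus $\alpha_N\le1$, and we apply Theorem \ref{t:static} with $d=1$.
\end{proof}

\section{From growth to eigenvalues}

In this section, $M_t$ is an ancient MCF with $\lambda(M_t)\le\lambda_0$. We show that caloric functions of slow growth force some rescaled time slice to have low eigenvalues. No convergence of the rescaled slices is needed.

Following \cite{CM1}, set
\[
J_t(u,v)=(-4\pi t)^{-\frac n2}\int_{M_t}u\,v\,\e^{\frac{|x|^2}{4t}}\,,\qquad I_u(t)=J_t(u,u)\,.
\]
The next lemma is from \cite{CM1}. We recall the argument.

\begin{Lem}\label{l:I}
If $u\in\cP_d$, then $I_u(t)\le C_u\,|t|^d$ for $t\le-1$. Moreover, $I_u$ is locally absolutely continuous, and for almost every $t$
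\begin{equation}\label{e:I}
I_u'(t)=-(-4\pi t)^{-\frac n2}\int_{M_t}\left(2\,|\nabla u|^2+\Big|\bH+\frac{x^\perp}{2t}\Big|^2u^2\right)\e^{\frac{|x|^2}{4t}}\,.
\end{equation}
\end{Lem}

\begin{proof}
The entropy bound controls $|t|^{-n/2}\int_{M_t}\e^{|x|^2/8t}$, and with it all Gaussian moments. This gives the first claim.

For the second, apply the weighted monotonicity formula, \cite{Hu}, \cite[Theorem 4.13]{E}, to $\zeta^2u^2$. Here $\zeta$ is a Euclidean cutoff at scale $R$, so $|\nabla\zeta|^2+|(\partial_t-\Delta)\,\zeta^2|=O(R^{-2})$. Absorbing the cross term shows that the right side of \eqref{e:I} is locally integrable in $t$. The error terms then tend to zero as $R\to\infty$.
\end{proof}

\begin{Pro}\label{p:slice}
Let $u_j\in\cP_{d_j}$, $1\le j\le\ell$, be linearly independent. Given $c_1\ge\dots\ge c_\ell\ge0$ and $\epsilon>0$, there is $t<0$ so that $\Sigma=M_t/\sqrt{-t}$ satisfies
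\[
\sum_{j=1}^\ell c_j\,\alpha_j(\Sigma)\le\sum_{j=1}^\ell c_j\,d_j+\epsilon\,.
\]
\end{Pro}

\begin{proof}
Consider the null space of $J_t$ in the span of the $u_j$. By \eqref{e:I}, it can only shrink as $t$ decreases. The intersection of these null spaces is zero, so $J_t$ is positive definite for all sufficiently negative $t$.

For such $t$, let $D_k$ be the Gram determinant of $u_1,\dots,u_k$ with respect to $J_t$, and set $s=\log(-t)$. Hadamard's inequality and Lemma \ref{l:I} give
\begin{equation}\label{e:had}
\log D_k\le(d_1+\dots+d_k)\,s+O(1)\,.
\end{equation}
For almost every $t$, we have
\[
\frac d{ds}\log D_k=\sum_{i\le k}t\,I_{v_i}'(t)\,,
\]
where $v_1,\dots,v_k$ is a $J_t$-orthonormal basis for the span of $u_1,\dots,u_k$. View $v_i$ as a function on $\Sigma=M_t/\sqrt{-t}$. Then \eqref{e:I} gives $t\,I'_{v_i}(t)\ge Q(v_i)/\int_\Sigma v_i^2\,\e^{-f}$. The min-max principle therefore gives
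\begin{equation}\label{e:fan}
\frac d{ds}\log D_k\ge\alpha_1(\Sigma)+\dots+\alpha_k(\Sigma)\,.
\end{equation}

Set $c_{\ell+1}=0$ and $Y=\sum_k(c_k-c_{k+1})\log D_k$. By \eqref{e:had}, we have $Y\le s\sum c_j\,d_j+O(1)$. If the proposition failed, then \eqref{e:fan} would give $\frac{dY}{ds}>\sum c_j\,d_j+\epsilon$ for almost all large $s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\ell$ linearly independent functions in $\cP_d$ and apply Proposition \ref{p:slice} with $c_j=1$. We get $\Sigma$ with $\lambda(\Sigma)\le\lambda_0$ and $\alpha_1+\dots+\alpha_\ell\le\ell\,(d+\epsilon)$. Apply part (2) of Theorem \ref{t:static} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:codim}]
If the affine span of the flow has dimension $m$, then the affine functions form an $(m+1)$-dimensional subspace of $\cP_1$. So $m+1\le(n+1)\,\kappa(n,1)\,\lambda_0$.
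\end{proof}

\begin{proof}[Proof of Theorem \ref{t:series}]
It suffices to treat finitely many functions, ordered so that $d_1\le\dots\le d_\ell$. Apply Proposition \ref{p:slice} with $c_j=q^{d_j}\log(1/q)$. By convexity, $q^{\alpha_j}\ge q^{d_j}-c_j\,(\alpha_j-d_j)$. Hence $\sum q^{d_j}\le\sum q^{\alpha_j}+\epsilon$, and part (1) of Theorem \ref{t:static} completes the proof.
\end{proof}

\section{The M\"obius shrinker}

The surface in this section is due to Lee and Wang, \cite{LW}. Braxton, Lee and Zhu, \cite{BLZ}, proved that it is stable and computed its entropy. We give the computation with the error bound that we need.

\begin{proof}[Proof of Theorem \ref{t:mobius}]
Define $x:\RR\times(\RR/2\pi\mathbf Z)\to\mathbf C^2$ by
\[
x(s,\vartheta)=(z_1,z_2)=\big(\cosh s\;\e^{2i\vartheta},\ \sqrt2\,\sinh s\;\e^{-i\vartheta}\big)\,.
\]
Modulo $(s,\vartheta)\sim(-s,\vartheta+\pi)$, this is a proper embedding of a M\"obius strip $\Sigma$ with quadratic area growth. With $\omega=2+3\sinh^2s$, the induced metric is $\omega\,(ds^2+2\,d\vartheta^2)$, and
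\[
\Delta x=\omega^{-1}\left(-z_1,\tfrac12z_2\right),\qquad x^\perp=\omega^{-1}\,(2\,z_1,-z_2)\,.
\]
So $\Sigma$ is a shrinker and $M_t=\sqrt{-t}\,\Sigma$ is an ancient MCF. The constant function and the four coordinates are distinct Fourier modes in $\vartheta$. Thus $\dim\cP_1\ge5$, and it remains to show that $\lambda(\Sigma)<\frac53$.

Apply Huisken's monotonicity to $M_t$ with an arbitrary center and let $t\to-\infty$. This gives $\lambda(\Sigma)=F(\Sigma)$; cf.\ \cite{CM2}. Since $|x|^2=1+3\sinh^2s$, substituting $w=2s$ gives
\[
F(\Sigma)=\frac{\e^{1/8}}{4\sqrt2}\int_0^\infty(1+3\cosh w)\,\e^{-\frac38\cosh w}\,dw=\frac{\e^{1/8}}{4\sqrt2}\,(K_0+3\,K_1)\left(\tfrac38\right).
\]
The modified Bessel functions satisfy $K_1=-K_0'$ and
\[
K_0(r)=\sum_{k\ge0}\frac{(r^2/4)^k}{(k!)^2}\left(\log\tfrac2r-\gamma+h_k\right),
\]
where $\gamma$ is Euler's constant and $h_k=\sum_{i=1}^k\frac1i$. Set $a=\log\frac{16}3-\gamma$, which lies in $(1,1.1)$. Then
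\[
(K_0+3\,K_1)\left(\tfrac38\right)=\sum_{k\ge0}\frac{(9/256)^k}{(k!)^2}\,\big[8+(1-16\,k)\,(a+h_k)\big]\,.
\]
Every term with $k\ge1$ is negative. Keeping the first two terms, the sum is less than $8+a-\frac9{256}\,(7+15\,a)<8.28$. Therefore
\[
\lambda(\Sigma)<\frac{1.134\cdot8.28}{5.656}<1.661<\frac53\,.\qedhere
\]
\end{proof}

\end{document}
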